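\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ci}[1]{\mathfrak{#1}(\kappa)}
\newcommand{\mi}[1]{\mathrm{#1}(\mathcal M_\kappa)}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Aa}{\mathbb A}
\newcommand{\FF}{\mathcal F}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
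\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\CSR}{\mathsf{CSR}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\wKH}{\mathsf{wKH}}
\newcommand{\GMP}{\mathsf{GMP}}
\newcommand{\DSS}{\mathsf{DSS}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title[Separating generalized cardinal invariants]{Separating generalized cardinal invariants below $2^\kappa$ with compactness at $\kappa^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose it is consistent that there is a supercompact cardinal $\kappa$ with a weakly compact cardinal $\lambda$ above it. We show that it is then consistent that $\kappa$ is supercompact,
\[\kappa^+<\ci t<\ci s<\ci b<\ci d<\ci u<2^\kappa,\]
club stationary reflection and the tree property hold at $\kappa^{++}$, approachability fails at $\kappa^{++}$, and there are no weak Kurepa trees at $\kappa^+$. The six cardinals can take any weakly increasing regular values above $\kappa$ with $2^\kappa>\kappa^+$. If $\lambda$ is supercompact, then $\ci d$ and $\ci u$ can also be singular, and the guessing model principle holds as well. This strengthens the main theorems of Honzik and Stejskalov\'a, in which $\ci s=\ci b=\ci d=\ci u$, and answers a question of Benhamou and Goldberg.

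We also prove in $\ZFC$ that there is no disjoint stationary sequence on $\kappa^{++}$ when $\kappa$ is inaccessible.
\end{abstract}

\maketitle

\section{Introduction}

The tree property at the double successor of a regular cardinal $\kappa$ requires $2^\kappa>\kappa^+$, and so it leaves room for non-trivial cardinal invariants at $\kappa$. One would like to know which patterns of these invariants are compatible with this and other compactness principles. For an inaccessible $\kappa$ the problem was taken up by Honzik and Stejskalov\'a \cite[Theorems 4.1 and 4.2]{HS}. From a supercompact $\kappa$ and a weakly compact $\lambda>\kappa$ they obtained two models of
\begin{equation}\label{eq:old}
\ci s=\ci b=\ci d=\ci r=\ci u=\kappa^*<2^\kappa,
\end{equation}
where $\kappa^*$ is a prescribed regular cardinal (see Section \ref{sec:prelim} for the definitions). In the first model $\ci t=\kappa^*$ and $\SR(\kappa^{++})$ holds. In the second, $\TP(\kappa^{++})$ and $\neg\wKH(\kappa^+)$ hold too, but $\ci t=\kappa^+$.

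The identities in (\ref{eq:old}) come with the forcing of Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM} which is used in \cite{HS}. That forcing adds an ultrafilter generated by a $\sub^*$-decreasing sequence, and Benhamou and Goldberg \cite{BG} proved that such an ultrafilter implies the identities. They asked whether $\ci b<\ci u<2^\kappa$ or $\ci d<\ci u<2^\kappa$ is consistent for a measurable $\kappa$, with no demand of compactness. Some of the smaller invariants were separated earlier, without making $\ci u$ small, by Cummings and Shelah \cite{CS}, Ba\u g and Fischer \cite{BF}, and Ben-Neria and Garti \cite{BNG}.

In Theorem \ref{th:main} we obtain, with $\kappa$ supercompact, the pattern
\begin{equation}\label{eq:pattern}
\begin{gathered}
\ci p=\ci t=\tau,\qquad \ci s=\sigma,\qquad \ci b=\ci a=\mi{add}=\mi{non}=\beta,\\
\ci d=\mi{cov}=\mi{cof}=\delta,\qquad \ci r=\ci u=\nu,\qquad 2^\kappa=\mu
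\end{gathered}
\end{equation}
together with $\CSR(\kappa^{++})$, $\TP(\kappa^{++})$, $\neg\wKH(\kappa^+)$ and $\neg\AP(\kappa^{++})$. Here $\kappa<\tau\le\sigma\le\beta\le\delta\le\nu\le\mu$ can be any regular cardinals with $\mu>\kappa^+$, and the large cardinal assumption is the same as in \cite{HS}. The cardinal $\mu$ may also be singular, of cofinality at least $\tau$. If $\lambda$ is supercompact, we also allow singular $\delta$ and $\nu$, and we get $\GMP(\kappa^{++})$. This answers the question from \cite{BG}, the consistency problem in \cite[Question 1]{HS}, and \cite[Question 4]{HS}. Question 3 of \cite{HS} asks whether $\DSS(\kappa^{++})$ can be added to the list. Theorem \ref{th:dss} shows that it cannot.

The main construction has two parts. We first define a large non-linear iteration $\PP$, in the tradition of \cite{CS}, which diagonalizes all small filters and the club filters of many intermediate models. It adds a normal ultrafilter whose small subfamilies have pseudo-intersections in the ultrafilter, and it has enough automorphisms to keep $\ci s$ below $\ci b$. We then force only with $\PP\cap X$ for an elementary submodel $X$, and the six values are read off from $X$. The idea of restricting a forcing to a submodel is due to Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}.

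The article is organized as follows. Section \ref{sec:prelim} contains the definitions and prepares a ground model in which our forcing preserves compactness. In Section \ref{sec:forcing} we define $\PP$ and compute the invariants after forcing with $\PP\cap X$. In Section \ref{sec:main} we construct $X$ and prove the main theorem. Section \ref{sec:open} deals with disjoint stationary sequences and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $\kappa$ is inaccessible. A forcing is $\eta$-closed ($\eta$-directed closed) if decreasing sequences (directed sets) of size less than $\eta$ have lower bounds.

\subsection{Generalized cardinal invariants}

For $x,y\sub\kappa$ we write $x\sub^*y$ if $x\setminus y$ is bounded. A family has the \emph{strong intersection property} (SIP) if any fewer than $\kappa$ of its members have unbounded intersection. A \emph{pseudo-intersection} of a family is an unbounded set which is almost contained in all its members. We say that $y$ \emph{splits} $x$ if $x\cap y$ and $x\setminus y$ are unbounded.

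The least size of a family with SIP and no pseudo-intersection is $\ci p$, and the least length of a $\sub^*$-decreasing sequence with these properties is $\ci t$. The least size of a family which splits every unbounded set is $\ci s$, and $\ci r$ is the least size of a family of unbounded sets which are not all split by one set. The bounding and dominating numbers of ${}^\kappa\kappa$ are $\ci b$ and $\ci d$. The least size of a base of a uniform ultrafilter is $\ci u$, and $\ci a$ is the least size ${\ge}\,\kappa$ of a maximal almost disjoint family. Finally, $\mathcal M_\kappa$ is the ideal of unions of $\kappa$ nowhere dense subsets of $2^\kappa$ in the bounded topology.

\begin{Fact}\label{f:zfc}
The following hold for an inaccessible $\kappa$.
\begin{enumerate}[(i)]
\item (See \cite{BFFM,BBFM}.) $\kappa^+\le\ci p\le\ci t\le\ci b\le\ci a$, $\ci r\le\ci u$, $\ci b\le\mi{non}$ and $\mi{cov}\le\ci d$. Moreover,
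\[\mi{add}=\min\{\ci b,\mi{cov}\},\quad \mi{cof}=\max\{\ci d,\mi{non}\}.\]
\item (\cite{RS1,RS2}.) $\ci s\le\ci b$ and $\ci d\le\ci r$.
\item (\cite{CS,SS}.) $\ci t$ and $\ci b$ are regular, $\ci b\le\cf(\ci d)$, and $2^{<\ci t}=2^\kappa$. In particular $\ci t\le\cf(2^\kappa)$.
\end{enumerate}
\end{Fact}

\subsection{Compactness principles}

We use the following principles.
\begin{itemize}
\item $\TP(\kappa^{++})$: every tree of height $\kappa^{++}$ with levels of size at most $\kappa^+$ has a cofinal branch.
\item $\neg\wKH(\kappa^+)$: every tree of height and size $\kappa^+$ has at most $\kappa^+$ cofinal branches.
\item $\CSR(\kappa^{++})$: for every stationary $S\sub\kappa^{++}\cap\cof({\le}\kappa)$ there is a club $C$ such that $S\cap\alpha$ is stationary in $\alpha$ for all $\alpha\in C\cap\cof(\kappa^+)$. The weaker $\SR(\kappa^{++})$ asks for one such $\alpha$ of cofinality $\kappa^+$.
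\item $\AP(\kappa^{++})$: there is a sequence $\seq{a_\xi}{\xi<\kappa^{++}}$ such that club many $\alpha$ have a cofinal subset of order type $\cf(\alpha)$ whose proper initial segments are in $\{a_\xi\mid\xi<\alpha\}$.
\item $\GMP(\kappa^{++})$: for all large regular $\chi$, stationarily many $Y\prec H_\chi$ with $\kappa^+\sub Y$ and $|Y|=\kappa^+$ are \emph{guessing}. This means that if $d\sub z\in Y$ and $d\cap a\in Y$ for all $a\in Y$ of size at most $\kappa$, then $d\cap Y=d'\cap Y$ for some $d'\in Y$.
\item $\DSS(\kappa^{++})$ (Krueger \cite{Kru}): there are a stationary $S\sub\kappa^{++}\cap\cof(\kappa^+)$ and pairwise disjoint sets $s_\alpha$, $\alpha\in S$, with $s_\alpha$ stationary in $\mathcal P_{\kappa^+}(\alpha)$.
\end{itemize}

\subsection{A ground model with indestructible compactness}

This subsection is auxiliary. It provides preservation of compactness for the kind of forcing that we will use.

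\begin{definition}
A $\kappa$-closed forcing is a \emph{stem forcing} if one can assign to each condition a function of size less than $\kappa$ with values in $2^{<\kappa}$, its \emph{stem}, so that finitely many conditions have a common extension whenever their stems agree on the common parts of their domains.
\end{definition}

By the $\Delta$-system lemma, stem forcings are $\kappa^+$-Knaster. By the theorem of Engelking and Kar\l owicz \cite{EK}, there are $\kappa$ functions from $2^\kappa$ to $\kappa$ such that each partial function of size less than $\kappa$ extends to one of them. So a stem forcing of size at most $2^\kappa$ is \emph{$\kappa$-centered}, that is, a union of $\kappa$ centered sets.

Let $N\sub N'$ be transitive models of enough set theory with the same ordinals. In this subsection \emph{small} means of size at most $\kappa$. The pair $(N,N')$ has \emph{covering} if each small set of ordinals in $N'$ is contained in a small set of $N$. A set $d\sub\theta$ is \emph{approximated in $N$} if $d\cap a\in N$ for all small $a\in N$. The pair has \emph{approximation at $\theta$} if every such $d\in N'$ lies in $N$. The conjunction of these two properties passes from $(N,N')$ and $(N',N'')$ to $(N,N'')$. It also passes from $(N,N'')$ to $(N,N')$ when $N\sub N'\sub N''$.

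\begin{Fact}\label{f:pres}
\begin{enumerate}[(i)]
\item (See \cite{Ung}.) A forcing whose square is $\kappa^+$-cc has covering and approximation at every $\theta$.
\item (Hamkins \cite{Ham}.) So does $\Add(\kappa,1)$ followed by a $\kappa^+$-closed forcing.
\item (Shelah; see \cite[Section 2]{GLS}.) A $\kappa^+$-closed forcing preserves stationary subsets of $\kappa^{++}\cap\cof({\le}\kappa)$.
\item (Gilton and Stejskalov\'a \cite[Theorem 3.7]{GS}.) A $\kappa$-centered forcing preserves $\CSR(\kappa^{++})$.
\end{enumerate}
\end{Fact}

Suppose $M\in N$ is a transitive model of enough set theory and $\theta=|M|^N$. We call an elementary $j:M\to N'$ with critical point above $\kappa^+$ \emph{good over $N$} if:
\begin{itemize}
\item in $N$, the model $M$ is closed under $\kappa$-sequences and $\mathcal P(\theta)$ exists;
\item $j\in N'$, $|\theta|^{N'}=\kappa^+$, and $N'$ has no new sequences of ordinals of length less than $\kappa$;
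\item $(N,N')$ has covering and approximation at $\theta$.
\end{itemize}

The first step of the next proof adapts the preservation of guessing models by Cohen forcing due to Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS}. The second step is related to their treatment of weak Kurepa trees and to the argument of Gitik and Krueger \cite{GK} for $\neg\AP$.

\begin{lemma}\label{lm:transfer}
Suppose $j:M\to N'$ is good over $N$, $\QQ$ is a stem forcing in $M$, and $H'$ is $j(\QQ)$-generic over $N'$. Then $H=j^{-1}[H']$ is generic over $N$, and the lifting $j:M[H]\to N'[H']$ is good over $N[H]$.
\end{lemma}

\begin{proof}
Maximal antichains of $\QQ$ in $N$ are small, so they lie in $M$ and $j$ maps them pointwise onto maximal antichains. Hence $H$ is generic. All requirements except approximation follow from $\kappa$-closure and the $\kappa^+$-cc.

\emph{Step 1: $\QQ=\Add(\kappa,\eta)$.} In $N'$, $j(\QQ)$ is isomorphic to the product of $\QQ$ with a Cohen forcing. By Fact \ref{f:pres}(i) it suffices to treat $(N[H],N'[H])$. Let $p_0$ force over $N'$ that $\dot d\sub\theta$ is approximated in $N[H]$. In $N'$ fix an increasing sequence $\seq{a_i}{i<\kappa^+}$ cofinal in $([\theta]^{\le\kappa})^N$. Choose $q_i\le p_0$ and names $\dot d_i\in N$ with $q_i\Vdash\dot d\cap a_i=\dot d_i$. We may assume that the $q_i$ form a $\Delta$-system with root $r\le p_0$. Put
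\[\Gamma=\{(p,\zeta)\mid p\le r\text{ and }p\Vdash\zeta\in\dot d\}.\]
Let $z\sub\QQ\times\theta$ be a small set in $N$, and fix a maximal antichain deciding $\zeta\in\dot d$ for each $\zeta$ occurring in $z$. Take $i$ such that $z\sub\QQ\times a_i$ and $\dom(q_i\setminus r)$ misses the domains of all conditions in $z$ and in these antichains. For $(p,\zeta)\in z$ with $p\le r$ we then have $(p,\zeta)\in\Gamma$ iff $p\cup q_i\Vdash\zeta\in\dot d_i$. So $\Gamma\cap z\in N$. By approximation $\Gamma\in N$, and $r$ forces $\dot d\in N[H]$.

\emph{Step 2: $\QQ$ is $\kappa$-centered in $M$.} We pass to the Boolean completion $\BB\in M$. Fix in $M$ ultrafilters $U_\xi$, $\xi<\kappa$, which cover $\BB\setminus\{0\}$. The $j(U_\xi)$ cover $j(\BB)\setminus\{0\}$. Suppose $d=\dot d^{H'}\sub\theta$ is approximated in $N[H]$, and put $d_\xi=\{\zeta<\theta\mid\|\zeta\in\dot d\|\in j(U_\xi)\}$. For each small $a\sub\theta$ in $N$ there are $f_a:a\to\BB$ in $N$ and $q_a\in H'$ such that $q_a\wedge\|\zeta\in\dot d\|=q_a\wedge j(f_a(\zeta))$ for all $\zeta\in a$. Thus
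\begin{equation}\label{eq:trace}
q_a\in j(U_\xi)\quad\text{implies}\quad d_\xi\cap a=f_a^{-1}[U_\xi]\in N.
\end{equation}
By covering, some small $Z\sub\mathcal P(\theta)$ in $N$ contains all those $d_\xi$ which are in $N$. By approximation and covering, there is a small $a\in N$ such that distinct members of $Z$ differ on $a$, and $d_\xi\cap a\notin N$ whenever $d_\xi\notin N$. In $N$, let $z_\xi$ be the member of $Z$ with trace $f_a^{-1}[U_\xi]$ on $a$, or $\emptyset$ if there is none. By (\ref{eq:trace}), $z_\xi=d_\xi$ whenever $q_a\in j(U_\xi)$. We claim that
\[\zeta\in d\iff\exists b\in H'\ \forall\xi<\kappa\ (b\in j(U_\xi)\to\zeta\in z_\xi).\]
If $\zeta\in d$, take $b=q_a\wedge\|\zeta\in\dot d\|$. If $\zeta\notin d$ and $b\in H'$, then any $\xi$ with $b\wedge q_a\wedge\|\zeta\notin\dot d\|\in j(U_\xi)$ shows that $b$ is not a witness. For each $\zeta$ the set $\{\xi\mid\zeta\in z_\xi\}$ lies in $M$ and is fixed by $j$. By elementarity we may therefore replace $H'$ and $j(U_\xi)$ in the equivalence by $H$ and $U_\xi$. This defines $d$ in $N[H]$.

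\emph{Step 3: the general case.} Let $\Aa=\Add(\kappa,|\QQ|)^M$, let $A'$ be $j(\Aa)$-generic over $N'[H']$, and put $A=j^{-1}[A']$. As $\QQ$ is $\kappa$-centered in $M[A]$, Steps 1 and 2 give covering and approximation for $(N[A][H],N'[A'][H'])$. By Fact \ref{f:pres}(i), they hold for $(N[H],N[H][A])$. So they hold for $(N[H],N'[A'][H'])$, and hence for $(N[H],N'[H'])$.
\end{proof}

The ground model combines Mitchell forcing with Magidor's club shooting \cite{Mag}, as was done by Gilton, Levine and Stejskalov\'a \cite{GLS}.

\begin{theorem}\label{th:base}
Suppose $\GCH$ holds from $\kappa$ on and $\lambda>\kappa$ is weakly compact. There is a $\kappa$-directed closed forcing $\RR$ of size $\lambda^+$ whose generic extension $W$ satisfies the following.
\begin{enumerate}[(i)]
\item The collapsed cardinals are those in $(\kappa^+,\lambda)$, $2^\kappa=2^{\kappa^+}=\lambda$, and $\GCH$ holds from $\lambda$ on. If $\eta>\kappa$ is a cardinal of $W$, every set of fewer than $\eta$ ordinals is covered by a set of size less than $\eta$ in $V$.
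\item Every stem forcing forces $\CSR(\kappa^{++})$, $\TP(\kappa^{++})$, $\neg\wKH(\kappa^+)$ and $\neg\AP(\kappa^{++})$. If $\lambda$ is supercompact in $V$, it also forces $\GMP(\kappa^{++})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\MM$ be the following iteration of length $\lambda$. At successor stages we use $\Add(\kappa,1)^V$, with supports of size less than $\kappa$. At inaccessible stages $\alpha>\kappa$ we use the lottery sum of all $\kappa^+$-directed closed posets in the current $H_{\alpha^{++}}$, with supports of size at most $\kappa$. Other stages are trivial. Abraham's analysis \cite{Abr} (see also \cite{CF} and \cite[Section 2.3]{GS}) applies to $\MM$, since it needs only that the iterands at inaccessible stages are $\kappa^+$-directed closed and of size less than $\lambda$. Thus $\MM$ is $\kappa$-directed closed and $\lambda$-cc, has covering, and forces $2^\kappa=\lambda=\kappa^{++}$. Moreover,
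\begin{equation}\label{eq:tail}
\parbox{0.8\textwidth}{over the extension by any initial segment, the tail is a projection of the product of a Cohen forcing at $\kappa$ and a $\kappa^+$-closed term forcing.}
\end{equation}

Let $F$ be $\MM$-generic. In $V[F]$ define $\CC_\xi$ for $\xi\le\lambda^+$, along with $\CC_\xi$-names $\dot S_\xi$ for stationary subsets of $\lambda\cap\cof({\le}\kappa)$. A condition in $\CC_\xi$ is a function $r$ with domain in $[\xi]^{<\lambda}$ such that each $r(\eta)$ is a closed bounded subset of $\lambda$, and $r\res\eta$ is a condition forcing that $\dot S_\eta$ reflects at all points of $r(\eta)$ of cofinality $\kappa^+$. The order is coordinatewise end-extension. These posets are $\kappa^+$-directed closed and $\lambda^+$-cc, and $|\CC_\xi|\le\lambda$ for $\xi<\lambda^+$. By bookkeeping we treat every relevant name. Let $\RR=\MM*\dot\CC_{\lambda^+}$.

We use embeddings $j:M_0\to N_0$ with critical point $\lambda$, where $j,M_0\in N_0$ and $|M_0|^{N_0}<j(\lambda)$. They are of two kinds. By weak compactness \cite{Hau}, $M_0$ can be a transitive elementary submodel of $H_{\lambda^+}$ of size $\lambda$, closed under ${<}\lambda$-sequences and containing any given parameter. If $\lambda$ is supercompact, $j$ can be the restriction of a $\chi$-supercompactness embedding to $M_0=H_\chi$, with $N_0=j(H_\chi)$.

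\begin{Claim}\label{cl:lift}
Each $\CC_\xi$ adds no $\kappa^+$-sequences. If $\seq{\dot S_\eta}{\eta<\xi}$ and $\CC_\xi$ are in $M_0[F]$ and $K$ is $\CC_\xi$-generic over $V[F]$, then $j$ lifts generically to an embedding of $M_0[F][K]$ which is good over $N_0[F][K]$.
\end{Claim}

\begin{proof}
We argue by induction on $\xi$. Choose a $j(\MM)$-generic $F'$ which starts with $F$ and uses $\CC_\xi$ and $K$ at stage $\lambda$, and lift $j$ to $M_0[F]\to N_0[F']$. For $\eta<\xi$ let $C_\eta$ be the generic club at $\eta$, and let $S_\eta$ be the interpretation of $\dot S_\eta$. The set $S_\eta$ is stationary in $N_0[F][K\res\eta]$, where $\lambda=\kappa^{++}$ by induction. By (\ref{eq:tail}), $N_0[F']$ is contained in an extension of this model by a $\kappa^+$-closed forcing followed by a $\kappa^+$-cc forcing. So $S_\eta$ is stationary in $N_0[F']$, by Fact \ref{f:pres}(iii).

Define $r^*$ on $j[\xi]$ by $r^*(j(\eta))=C_\eta\cup\{\lambda\}$. By induction on $\eta\le\xi$, $r^*\res j(\eta)$ is a condition below $j(r\res\eta)$ for all $r\in K$. Indeed, at the coordinate $j(\eta)$, reflection at the points of $C_\eta$ is forced by the conditions $j(r\res\eta)$. Reflection at $\lambda$ holds because $r^*\res j(\eta)$ forces $j(\dot S_\eta)\cap\lambda=S_\eta$, and $j(\CC_\eta)$ adds no subsets of $\lambda$.

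If $\seq{D_i}{i<\kappa^+}\in M_0[F]$ is a sequence of dense open subsets of $\CC_\xi$, then $r^*$ lies in every $j(D_i)$. By elementarity every $r\in K$ has an extension in $\bigcap_iD_i$. As $M_0$ and $K$ were arbitrary, $\CC_\xi$ adds no $\kappa^+$-sequences. (For $\xi=\lambda^+$ this follows from the chain condition.)

Finally, force below $r^*$ to get $K'$, and lift $j$ to $M_0[F][K]\to N_0[F'][K']$. Stage $\lambda+1$ of $j(\MM)$ is $\Add(\kappa,1)$. Apply (\ref{eq:tail}) just after this stage. By Fact \ref{f:pres}(i),(ii), the pair $(N_0[F][K],N_0[F'])$ has covering and approximation. The filter $K'$ adds no sequences of length less than $j(\lambda)$, so the lifting is good.
\end{proof}

This gives (i), and also $\CSR(\lambda)$ in $W$. Now let $\QQ$ be a stem forcing in $W$. Any subset of $\lambda$ added by $\QQ$ is added by $\QQ\cap Z$ for an elementary submodel $Z$ of size $\lambda$ closed under $\kappa$-sequences. This is a complete suborder and a stem forcing of size at most $\lambda=2^\kappa$. It preserves $\CSR(\lambda)$ by Fact \ref{f:pres}(iv), and the $\kappa^+$-cc quotient preserves stationarity in ordinals of cofinality $\kappa^+$. So $\QQ$ forces $\CSR(\lambda)$.

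A counterexample to one of the next three principles, with the necessary witnesses, is coded by a subset of $\lambda$. So we may assume that $\QQ\sub\lambda$ and that $q\in\QQ$ forces a counterexample. By Claim \ref{cl:lift} there is an embedding $j:M\to N'$, good over some $N\sub W$, such that $M$ is closed under ${<}\lambda$-sequences in $W$ and contains $\QQ$, its stems, and a name for the counterexample. Apply Lemma \ref{lm:transfer} with $j(q)\in H'$. Then $H$ contains $q$ and is generic over $W$, since all maximal antichains are in $M$. The cardinal $\lambda$ is regular in $N[H]$. In each case we get a contradiction.
\begin{itemize}
\item If $T\in M[H]$ is a $\lambda$-tree, a node on level $\lambda$ of $j(T)$ determines a cofinal branch of $T$. This branch is approximated in $N[H]$, so it lies in $N[H]\sub W[H]$.
\item If $T\in M[H]$ is a tree on $\kappa^+$ of height $\kappa^+$ with $\lambda$ cofinal branches, then $T=j(T)$ has $j(\lambda)$ cofinal branches in $N'[H']$. By approximation they all lie in $N[H]$, where $2^{\kappa^+}<j(\lambda)$.
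\item If $\vec a\in M[H]$ witnesses $\AP(\lambda)$, then $\lambda$ has in $N'[H']$ a cofinal subset of order type $\kappa^+$ whose proper initial segments are listed by $\vec a$. This set lies in $N[H]$ by approximation.
\end{itemize}

If $\lambda$ is supercompact, use $M_0=H_\chi$ and $\xi=\lambda^+$, with $\chi$ large and $\QQ$ arbitrary. Then $M[H]=H_\chi^{W[H]}$, and $j$ extends to all of $W[H]$. The model $Y=j[M[H]]$ has size $\kappa^+$ in the target. If $d\sub j(z)$ satisfies the hypothesis in the definition of guessing, then $\bar d=j^{-1}[d]$ is approximated in $N[H]$. So $\bar d$ lies in $N[H]$ and hence in $M[H]$, and $j(\bar d)\in Y$ guesses $d$. Since $Y\in j(C)$ for every club $C\sub\mathcal P_\lambda(H_\chi)$ of $W[H]$, elementarity gives $\GMP(\kappa^{++})$.
\end{proof}

\section{A forcing which separates the invariants}\label{sec:forcing}

Call a model \emph{prepared} if it arises from one in which $\kappa$ is supercompact by the Laver preparation \cite{Lav}, followed by a $\kappa$-directed closed forcing. In this section we work in a prepared model $W$. We fix cardinals $\kappa<\rho_1<\rho_2<\Theta$ with $\Theta$ regular and $\Theta^{\rho_2}=\Theta$.

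\subsection{The large forcing}

The members of $[\Theta]^{\le\rho_2}$ are called \emph{nodes}. Put $a\lhd b$ if $a\sub b$ and $\sup a<\sup b$. This is a well-founded partial order in which any $\rho_2$ nodes have a strict upper bound. A \emph{nice name} always means a nice name for a subset of $\kappa$.

\begin{definition}\label{def:P}
By recursion on $\lhd$ we define the \emph{coordinates} at each node. Let $E_a$ be the set of coordinates at nodes $b\lhd a$, and let $\PP_a$ be the poset of conditions with domain contained in $E_a$. The coordinates at $a$ are the following triples $e=(a,\FF_e,k)$.
\begin{itemize}
\item \emph{Filter coordinates}: $k<\kappa$, and $\FF_e$ is a set of at most $\rho_1$ nice $\PP_a$-names which is forced to have SIP.
\item The \emph{club coordinate}: $k=\kappa$, and $\FF_e$ is the set of all nice $\PP_a$-names which are forced to be clubs.
\end{itemize}
A \emph{condition} is a function $p$ on a set of fewer than $\kappa$ coordinates, with values $p(e)=(s^p_e,F^p_e)\in2^{<\kappa}\times[\FF_e]^{<\kappa}$. We put $q\le p$ if $\dom(q)\supseteq\dom(p)$ and for each $e\in\dom(p)$, say at the node $a$:
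\begin{enumerate}[(i)]
\item $s^q_e\supseteq s^p_e$ and $F^q_e\supseteq F^p_e$;
\item if $\zeta\notin\dom(s^p_e)$, $s^q_e(\zeta)=1$ and $\dot A\in F^p_e$, then $q\res E_a\Vdash_{\PP_a}\zeta\in\dot A$.
\end{enumerate}
Let $E$ be the set of all coordinates and $\PP$ the poset of all conditions.
\end{definition}

For a generic $G\sub\PP$, let $G_a=G\cap\PP_a$ and $g_e=\{\zeta\mid\exists p\in G\ s^p_e(\zeta)=1\}$. We write $\FF_e^G$ for the set of interpretations of the names in $\FF_e$. For $\alpha<\Theta$ let $c_\alpha=g_e$, where $e=(\{\alpha\},\emptyset,0)$.

\begin{lemma}\label{lm:basic}
\begin{enumerate}[(i)]
\item $\PP$ is a $\kappa$-directed closed stem forcing of size $\Theta$, and each $\PP_a$ is a complete suborder. Any $\rho_2$ nice $\PP$-names are $\PP_a$-names for a single $a$.
\item $g_e$ is a pseudo-intersection of $\FF^G_e$.
\item Suppose $e\notin E_b$, and $x\in W[G_b]$ has unbounded intersection with every intersection of fewer than $\kappa$ members of $\FF^G_e$. Then $x\cap g_e$ is unbounded.
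\item If $\alpha\notin b$, then $c_\alpha$ is $\Add(\kappa,1)$-generic over $W[G_b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on nodes, the coordinatewise union of a directed set of size less than $\kappa$ is a lower bound. The same is true of finitely many conditions whose stems $\seq{s^p_e}{e\in\dom(p)}$ agree, since then clause (ii) of the order is vacuous. So antichains and nice names have size at most $\kappa$. This gives the last statement of (i), and the size is computed by induction from $\Theta^{\rho_2}=\Theta$.

Let $J$ be a union of sets of the form $E_a$. If $q\le p\res J$ and $\dom(q)\sub J$, then $q\cup p\res(E\setminus J)$ extends $p$ and $q$. So the conditions with domain in $J$ form a complete suborder.

For (iii), let $a$ be the node of $e$ and put $J=E_a\cup E_b$. Then $e\notin J$. Let $p$ be a condition with $e\in\dom(p)$ and $p\res J\in G$. Pick a large $\zeta\in x$ which lies in all sets named in $F^p_e$. Extend $p\res J$ inside $G$ so that its restriction to $E_a$ forces $\zeta\in\dot A$ for all $\dot A\in F^p_e$. We can now extend $s^p_e$ by zeros and put a $1$ at $\zeta$. So (iii) follows by density in the quotient. Taking $x=\kappa$ shows that $g_e$ is unbounded, and (ii) follows. In (iv) there are no restrictions on extending the stem, so the same density argument applies.
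\end{proof}

\subsection{An ultrafilter, a splitting family and a tree}

The device of putting $\kappa$ into the stem of a master condition comes from \cite{DS,BFFM}. Since every small filter has its own coordinate in $\PP$, we do not need a lottery to anticipate the ultrafilter.

\begin{lemma}\label{lm:U}
In $W[G]$ there is a normal ultrafilter $U$ on $\kappa$ such that $g_e\in U$ whenever $\FF^G_e\sub U$.
\end{lemma}

\begin{proof}
Fix a sufficiently large $\vartheta>\Theta$. Take a $\vartheta$-supercompactness embedding $i$ of the original model for which the Laver function anticipates the $\kappa$-directed closed forcing leading to $W$, followed by $\PP$. As in \cite{Lav}, in a $\vartheta^+$-closed extension of $W[G]$ it lifts to $i:W\to M^*$, where $i(\kappa)>\vartheta$, $G\in M^*$, and $M^*$ is closed under $\vartheta$-sequences.

Let $q_0\in i(\PP)$ be the coordinatewise union of $i[G]$. Its value at $i(e)$ consists of the characteristic function of $g_e$, which has length $\kappa$, and the set $i[\FF_e]$. Well-order $E$ so that coordinates at $\lhd$-smaller nodes come first. We build a decreasing sequence below $q_0$ along this well-order, taking unions at limits.

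Suppose we are at a coordinate $e$ with node $a$. First extend the restriction of the current condition to $i(E_a)$ so that it decides $\kappa\in i(\dot A)$ for all $\dot A\in\FF_e$. Earlier steps have not changed the value at $i(e)$, because $e\notin E_{a'}$ for the node $a'$ of any earlier coordinate. If all the decisions are positive, we may therefore append $1$ to the stem at $i(e)$, and we do so.

At the end, extend to a condition $q$ which decides $\kappa\in i(\dot x)$ for all nice names $\dot x$. As $q$ is below $i[G]$, the set $U=\{\dot x^G\mid q\Vdash\kappa\in i(\dot x)\}$ is a normal $W[G]$-ultrafilter. It lies in $W[G]$ by $\vartheta^+$-closure. If $\FF^G_e\sub U$, then all decisions at step $e$ were positive, so $g_e\in U$.
\end{proof}

A name may depend on $\rho_2$ of the sets $c_\alpha$ through a club coordinate. The next lemma shows that for splitting only $\rho_1$ of them matter. Automorphisms were used to preserve splitting families on $\omega$ in \cite{GKMS2}.

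\begin{lemma}\label{lm:split}
For each nice name $\dot x$ there is $u\in[\Theta]^{\le\rho_1}$ such that for all $\alpha\in\Theta\setminus u$ it is forced that if $\dot x$ is unbounded, then $\dot c_\alpha$ splits $\dot x$.
\end{lemma}

\begin{proof}
Let $B$ be the least set which contains $\dot x$ and has the following closure properties:
\begin{itemize}
\item with a name, it contains all conditions occurring in that name;
\item with a condition $q$, it contains all $e\in\dom(q)$ and all members of each $F^q_e$;
\item with a filter coordinate $e$, it contains all members of $\FF_e$.
\end{itemize}
Then $|B|\le\rho_1$. Let $u=\{\alpha\mid(\{\alpha\},\emptyset,0)\in B\}$. Fix $\alpha\notin u$ and put $e^*=(\{\alpha\},\emptyset,0)$. Suppose that $p$ forces that $\dot x$ is unbounded and almost contained in $\dot c_\alpha$; the case of $\kappa\setminus\dot c_\alpha$ is symmetric. We may assume $e^*\in\dom(p)$. Let $\ell=\dom(s^p_{e^*})$. Let $K$ be the set of last entries of the filter coordinates in $\dom(p)$, and fix a permutation $h$ of $\kappa$ with $h[K]\cap K=\emptyset$.

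We define by recursion a permutation $\pi$ of the coordinates at each node and an induced automorphism of $\PP$. Suppose $\pi$ is an automorphism of $\PP_a$. It acts on nice $\PP_a$-names, permutes the families allowed in filter coordinates at $a$, and maps the family of all names for clubs onto itself. Let $\pi$ fix the club coordinate at $a$. For filter coordinates let
\[\pi(a,\FF,k)=\begin{cases}(a,\FF,k)&\text{if }\pi[\FF]=\FF,\\(a,\pi[\FF],h(k))&\text{otherwise.}\end{cases}\]
In particular $\pi(e^*)=e^*$. The condition $\pi(q)$ has domain $\pi[\dom(q)]$ and value $(s^q_e,\pi[F^q_e])$ at $\pi(e)$, except that in the stem at $e^*$ we exchange $0$ and $1$ at all places $\zeta\ge\ell$. Since $\FF_{e^*}=\emptyset$, this preserves the order in both directions.

By induction on rank, $\pi$ fixes every member of $B$. Here we use that $e^*\notin B$, that club coordinates are fixed, and that a filter coordinate is fixed if all names in its family are. So $\pi(\dot x)=\dot x$. On the other hand, $\pi(\dot c_\alpha)$ is forced to be the complement of $\dot c_\alpha$ from $\ell$ on. Hence $\pi(p)$ forces $\dot x\sub^*\kappa\setminus\dot c_\alpha$.

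By the choice of $h$, each $e\in\dom(p)$ is either fixed or moved outside $\dom(p)$. The stem of $p$ at $e^*$ is unchanged. So the stems of $p$ and $\pi(p)$ agree, and the two conditions are compatible. This is a contradiction.
\end{proof}

To bound $\ci t$ we will use a missing branch of a tree of sets, as in \cite{SS} and in the proof of \cite[Theorem 4.2]{HS}. We need a tree with wide branching.

\begin{lemma}\label{lm:tree}
Suppose $\tau>\kappa$ is regular and $\mu^{<\tau}=\mu<\rho_1$. There are coordinates $e_t$, for $t\in{}^{<\tau}(\mu^+)$, such that the sets $g_t=g_{e_t}$ are forced to satisfy the following.
\begin{enumerate}[(i)]
\item The family $\{g_s\mid s\subsetneq t\}$ has SIP, and $g_t$ is its pseudo-intersection.
\item If $\alpha\ne\alpha'$, then $g_{t^\frown\alpha}\cap g_{t^\frown\alpha'}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(t)$ be the set of proper initial segments of $t$, and let $L(t)=\{(t\res i)^\frown\alpha\mid i\in\dom(t),\ \alpha<t(i)\}$. Well-order the tree first by length and then, for successor lengths, by the last value. Then $P(t)\cup L(t)$ precedes $t$. We choose the $e_t$ recursively at $\lhd$-increasing nodes $a_t$. The family $\FF_{e_t}$ consists of fixed nice names for $g_s$, $s\in P(t)$, and for $\kappa\setminus g_s$, $s\in L(t)$. It has size at most $\mu$. By Lemma \ref{lm:basic}(ii) it suffices to check that it is forced to have SIP.

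Let $p\in\PP_{a_t}$ and fewer than $\kappa$ members of the family be given. By adding empty entries, we may assume that $e_s\in\dom(p)$ whenever $s$ is mentioned by a given member or by some $F^p_{e_{s'}}$ with $s'\in P(t)$. Let $\zeta$ be above the lengths of all stems in $p$. For $s\in P(t)\cup L(t)$ with $e_s\in\dom(p)$, extend the stem at $e_s$ by zeros to length $\zeta+1$, but put $1$ at $\zeta$ if $s\in P(t)$. Since $P(s')\sub P(t)$ and $L(s')\sub L(t)$ for $s'\in P(t)$, the result extends $p$. It forces $\zeta$ into all the given sets.
\end{proof}

\subsection{Restricting the forcing to a submodel}

Fix a large regular $\chi$. For $Y\prec H_\chi$ with $\rho,\Theta\in Y$, let $D_\rho(Y)=Y\cap[\Theta]^{\le\rho}$, ordered by inclusion.

\begin{definition}\label{def:type}
Let $\epsilon\le\eta$ be cardinals with $\epsilon$ regular. We say that $Y$ has \emph{type $(\epsilon,\eta)$ at $\rho$} if the following hold.
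\begin{enumerate}[(T1)]
\item Any fewer than $\epsilon$ members of $D_\rho(Y)$ have an upper bound in $D_\rho(Y)$, and $D_\rho(Y)$ has a cofinal subset of size at most $\eta$.
\item Some subset of $Y\cap\Theta$ of size $\eta$ cannot be covered by fewer than $\eta$ members of $D_\rho(Y)$.
\item There is a sequence $\seq{\alpha_i}{i<\epsilon}$ in $\Theta$ whose proper initial segments are in $Y$ and whose range is contained in no member of $D_\rho(Y)$.
\end{enumerate}
\end{definition}

We refer to the elements of the two sets in (T1) and (T2), and to the initial segments in (T3), as \emph{witnesses}. There are at most $\eta$ of them. Any $Y'\prec Y$ which contains $\rho$, $\Theta$ and the witnesses has the same type at $\rho$.

\begin{theorem}\label{th:invariants}
Let $\kappa<\tau\le\sigma\le\beta\le\delta\le\nu\le\mu<\rho_1$ be cardinals, with $\tau,\sigma,\beta$ regular. Suppose that $X\prec H_\chi$ satisfies:
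\begin{enumerate}[(a)]
\item $\rho_1,\rho_2,\Theta\in X$, $\mu+1\sub X$ and $|X|=\mu$;
\item $X$ is closed under ${<}\tau$-sequences, and $\cf(X\cap\mu^+)=\tau$;
\item $X$ has type $(\sigma,\nu)$ at $\rho_1$ and type $(\beta,\delta)$ at $\rho_2$.
\end{enumerate}
Then $\QQ=\PP\cap X$ is a $\kappa$-directed closed stem forcing of size $\mu$ which forces (\ref{eq:pattern}).
\end{theorem}

\begin{proof}
By elementarity $X$ contains $\PP$, a name $\dot U$ for an ultrafilter as in Lemma \ref{lm:U}, and a system of coordinates as in Lemma \ref{lm:tree}. As $X$ is closed under $\kappa$-sequences, $\QQ$ is a $\kappa$-directed closed stem forcing, and its antichains belong to $X$. Hence $\QQ$ is a complete suborder of $\PP$, and the nice $\QQ$-names are exactly the nice $\PP$-names in $X$.

Let $G$ be $\PP$-generic and $H=G\cap X$. We compute the invariants in $W[H]$, which contains $\seq{g_e}{e\in E\cap X}$. There are $\mu$ nice $\QQ$-names, and the $c_\alpha$ for $\alpha<\mu$ are distinct. So $2^\kappa=\mu$. We use throughout that, by the $\kappa^+$-cc, a family of $\eta\ge\kappa$ subsets of $\kappa$ in $W[H]$ is covered by the interpretations of a set in $W$ of $\eta$ nice $\QQ$-names.

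\medskip\noindent\emph{Bounding, dominating and category.}
Every subset of $\kappa$ in $W[H]$ lies in $W[G_a]$ for some $a\in D_{\rho_2}(X)$. The club coordinate $e$ at such an $a$ is in $X$. The set $g_e$ is almost contained in every club of $W[G_a]$, so the function $\zeta\mapsto\min(g_e\setminus(\zeta+1))$ dominates ${}^\kappa\kappa\cap W[G_a]$. By (T1) at $\rho_2$ we get $\ci b\ge\beta$ and $\ci d\le\delta$.

If $\alpha\notin a$, then $c_\alpha$ avoids all meager sets coded in $W[G_a]$, by Lemma \ref{lm:basic}(iv). So (T2) gives $\mi{cov}\ge\delta$, and (T3) gives $\mi{non}\le\beta$. By Fact \ref{f:zfc}(i), $\ci b$, $\ci d$ and the four invariants of $\mathcal M_\kappa$ are as required.

\medskip\noindent\emph{Splitting, reaping and the ultrafilter number.}
Fix in $X$ an enumeration $\seq{\dot x_\alpha}{\alpha<\Theta}$ of the nice $\PP$-names, and a sequence of nice names $\dot y_\alpha$ for whichever of $\dot x_\alpha$ and its complement is in $\dot U$. For $u\in D_{\rho_1}(X)$ the family $\{\dot y_\alpha\mid\alpha\in u\}$ is forced to have SIP. So it equals $\FF_e$ for a filter coordinate $e\in X$. By Lemma \ref{lm:U}, the set $m_u=g_e$ lies in $U\cap W[H]$, and $m_u\sub^*y_\alpha$ for all $\alpha\in u$.

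Every subset of $\kappa$ in $W[H]$ is $x_\alpha$ for some $\alpha\in X$. By (T1) at $\rho_1$, any fewer than $\sigma$ such sets fail to split some $m_u$. Hence $\ci s\ge\sigma$. Also by (T1), the final segments of at most $\nu$ sets $m_u$ generate $U\cap W[H]$. This ultrafilter is therefore in $W[H]$, and $\ci u\le\nu$.

For a name $\dot x\in X$, the set $u$ in Lemma \ref{lm:split} can be found in $D_{\rho_1}(X)$. So the sequence in (T3) at $\rho_1$ gives a splitting family $\{c_{\alpha_i}\mid i<\sigma\}$. By (T2), any fewer than $\nu$ unbounded sets are split by a single $c_\alpha$ with $\alpha\in X$. Thus $\ci s=\sigma$ and $\ci r=\ci u=\nu$.

\medskip\noindent\emph{The tower number.}
A family of size less than $\tau$ with SIP in $W[H]$ is the interpretation of a set of fewer than $\tau$ nice $\QQ$-names which is forced to have SIP. This set is in $X$, so it is $\FF_e$ for some $e\in X$. Then $g_e$ is a pseudo-intersection, and $\ci p\ge\tau$.

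Let $t\in W$ be a cofinal map from $\tau$ to $X\cap\mu^+$. Its proper initial segments are in $X$. So $\seq{g_{t\res i}}{i<\tau}$ is in $W[H]$, and it is $\sub^*$-decreasing with SIP. Suppose $x\in W[H]$ is a pseudo-intersection. By Lemma \ref{lm:tree}(ii), $t$ is the only branch of the tree with this property. So $t$ is definable from parameters in $X[G]\prec H_\chi[G]$, and $\sup\mathrm{rng}(t)=X\cap\mu^+$ belongs to $X[G]$. This is impossible, as $X[G]$ and $X$ have the same ordinals by the $\kappa^+$-cc. Hence $\ci p=\ci t=\tau$.

\medskip\noindent\emph{Almost disjoint families.}
Let $\seq{\alpha_i}{i<\beta}$ be given by (T3) at $\rho_2$. Fix in $X$ a well-order of $E$ and a partition $\mathcal A_0$ of $\kappa$ into $\kappa$ unbounded sets. We choose coordinates $e_i$, $i<\beta$, so that each $\mathcal A_i=\mathcal A_0\cup\{g_{e_k}\mid k<i\}$ is forced to be almost disjoint. The complements of the members of $\mathcal A_i$ then have SIP. Let $e_i$ be the least filter coordinate whose node contains $\alpha_i$ and whose family consists of names for exactly these complements. It is definable from $\seq{\alpha_k}{k\le i}$ and parameters in $X$, so $e_i\in X$.

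Let $x\in W[H]$ be unbounded, say $x\in W[G_a]$ with $a\in D_{\rho_2}(X)$. Choose $i$ with $\alpha_i\notin a$, so that $e_i\notin E_a$. If $x$ is almost disjoint from all members of $\mathcal A_i$, then $x\cap g_{e_i}$ is unbounded by Lemma \ref{lm:basic}(iii). Thus $\bigcup_{i<\beta}\mathcal A_i$ is maximal, and $\ci a=\beta$.
\end{proof}

\section{Compactness and the separation of the invariants}\label{sec:main}

We state the main theorem over a model of $\GCH$. This costs no consistency strength, because the usual forcing of $\GCH$ preserves the large cardinals involved.

\begin{theorem}\label{th:main}
Assume $\GCH$, and suppose $\kappa$ is supercompact and $\lambda>\kappa$ is weakly compact. Let $\kappa<\tau\le\sigma\le\beta\le\delta\le\nu\le\mu$ be cardinals outside the interval $(\kappa^+,\lambda)$, with $\mu\ge\lambda$, such that $\tau,\sigma,\beta$ are regular and
\[\cf(\delta)\ge\beta,\qquad\cf(\nu)\ge\sigma,\qquad\cf(\mu)\ge\tau.\]
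Suppose that $\delta$ and $\nu$ are regular, or that $\lambda$ is supercompact. Then there is a generic extension in which:
\begin{enumerate}[(i)]
\item $\kappa$ is supercompact, and the cardinals above $\kappa$ which are collapsed are those in $(\kappa^+,\lambda)$, so that $\lambda=\kappa^{++}$;
\item the cardinal invariants have the values in (\ref{eq:pattern});
\item $\CSR(\kappa^{++})$, $\TP(\kappa^{++})$, $\neg\wKH(\kappa^+)$ and $\neg\AP(\kappa^{++})$ hold;
\item if $\lambda$ is supercompact in the ground model, $\GMP(\kappa^{++})$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Perform the Laver preparation and call the resulting model $V$. It satisfies $\GCH$ from $\kappa$ on, and $\lambda$ keeps its large cardinal property. Let $\RR$ be the forcing from Theorem \ref{th:base}, coded on $\lambda^+$, and let $W=V[R]$ be its generic extension. Our task is to find a submodel as in Theorem \ref{th:invariants}. We begin in $V$, with $\Theta=\mu^{+5}$ and a large regular $\chi$.

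We repeatedly use the following operation. Suppose $Y$ is closed under ${<}\epsilon$-sequences, $\vartheta^{<\epsilon}=\vartheta$, $\vartheta^++1\sub Y$, and $\iota\in[\epsilon,\vartheta]$ is regular. By taking the union of a chain of length $\iota$, we find $Y'\prec Y$ of size $\vartheta$, closed under ${<}\epsilon$-sequences, with $\vartheta+1\sub Y'$ and $\cf(Y'\cap\vartheta^+)=\iota$. We can put any $\vartheta$ given elements of $Y$ into $Y'$. Call $Y'$ a \emph{$(\vartheta,\iota)$-shrinking} of $Y$. We always include $\RR$, the cardinal parameters and the witnesses for the types obtained so far, so that these types persist.

In the next two claims, $(\epsilon,\eta)$ is either $(\beta,\delta)$ or $(\sigma,\nu)$.

\begin{Claim}\label{cl:regular}
Suppose $\eta$ is regular and $\rho\in\{\mu^+,\mu^{+3}\}$. Let $Y\prec H_\chi$ be closed under ${<}\epsilon$-sequences, with $\rho^{++}+1\sub Y$, and suppose $D_{\rho^{++}}(Y)$ has a cofinal subset $D$ of size at most $\eta$. Then two shrinkings give a model $Y_2\supseteq\rho+1$ which is closed under ${<}\epsilon$-sequences and has type $(\epsilon,\eta)$ at $\rho$.
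\end{Claim}

\begin{proof}
Let $Y_1\supseteq D$ be a $(\rho^+,\eta)$-shrinking of $Y$. Let $C$ be cofinal in $Y_1\cap\rho^{++}$ of order type $\eta$. For each nonempty $b\in D$ fix a surjection $f_b:\rho^{++}\to b$ in $Y_1$. The sets $f_b[\zeta]$, for $\zeta\in C$, form a cofinal subset $D'$ of $D_{\rho^+}(Y_1)$ of size at most $\eta$.

Let $Y_2\supseteq D'\cup C$ be a $(\rho,\epsilon)$-shrinking of $Y_1$. The same argument shows that $D_\rho(Y_2)$ has a cofinal subset of size at most $\eta$. The rest of (T1) follows from closure. If $a\in D_\rho(Y_2)$, then $\sup(a\cap\rho^{++})\in Y_2\cap\rho^{++}$ and $\sup(a\cap\rho^+)\in Y_2\cap\rho^+$. So $C$ witnesses (T2), and a cofinal $\epsilon$-sequence in $Y_2\cap\rho^+$ witnesses (T3).
\end{proof}

For singular values we enlarge a submodel by an elementary embedding. This is related to the Boolean ultrapowers of \cite{GKS}. If $\lambda$ is supercompact, fix a $\mu^+$-supercompactness embedding $j$ of $V$ with critical point $\lambda$ and $j(\lambda)>\mu^+$. The models $j(V)$ and $j(j(V))$ are closed under $\mu^+$-sequences. By elementarity they are prepared and satisfy $\GCH$ from $\kappa$ on. Let $\gamma=\max\{\lambda,\beta\}$; then $\gamma^{<\lambda}=\gamma$. When we apply $j$ to a model, we replace $\Theta$ and $\chi$ by their images, and we compute the sets $D_\rho$ in the target model.

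\begin{Claim}\label{cl:singular}
Suppose $\gamma<\eta$ and $V'$ is $V$ or $j(V)$. Let $Y\prec H_\chi^{V'}$ be closed under ${<}\epsilon$-sequences, with $\mu^++1\sub Y$. Let $Y_1$ be an $(\eta,\epsilon)$-shrinking of $Y$, and put
\[Y_2=\bigcup\{j(b)\mid b\in Y_1,\ |b|\le\gamma\}.\]
Then $Y_2\prec j(H_\chi^{V'})$ is closed under ${<}\epsilon$-sequences, contains $\RR$, includes $\mu^++1$, and has type $(\epsilon,\eta)$ at $j(\gamma)$. If $Y_1$ has type $(\beta,\delta)$ at some $\rho\ge\gamma$, then $Y_2$ has this type at $j(\rho)$.
\end{Claim}

\begin{proof}
The shrinking exists because $\cf(\eta)\ge\epsilon$. The model $Y_1$ has type $(\epsilon,\eta)$ at $\gamma$. Indeed, (T1) follows from its size and closure, the set $\eta$ witnesses (T2), and a cofinal $\epsilon$-sequence in $Y_1\cap\eta^+$ witnesses (T3).

Given a formula and $b\in Y_1$ of size at most $\gamma$, there is $b'\in Y_1$ of size at most $\gamma$ which contains a solution for each tuple of parameters from $b$ that has one. Applying $j$, we see that $Y_2$ satisfies the Tarski--Vaught criterion. Taking $b=V_\lambda$ shows that $\RR\in Y_2$ and $\mu^++1\sub Y_2$.

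Every sequence of length at most $\mu$ from a single $j(b)$ belongs to $j({}^{<\lambda}b)$, and hence to $Y_2$. Any fewer than $\epsilon$ elements of $Y_2$ lie in a single $j(b)$. So $Y_2$ is closed under ${<}\epsilon$-sequences.

Let $\rho\ge\gamma$ be in $Y_1$. If $x\in j(b)\cap D_{j(\rho)}(Y_2)$, then $x\sub j(c)$, where $c=\bigcup(b\cap[\Theta]^{\le\rho})\in D_\rho(Y_1)$. So $j[D_\rho(Y_1)]$ is cofinal in $D_{j(\rho)}(Y_2)$. Therefore (T1) and (T2) transfer from $Y_1$ to $Y_2$ by pointwise images. So does (T3): an initial segment $\seq{j(\alpha_k)}{k<i}$ is a sequence from $j(b)$ for $b=\{\alpha_k\mid k<i\}\in Y_1$, and $|b|<\beta\le\gamma$. This proves both statements about types.
\end{proof}

Starting from $Y=H_\chi$, we now obtain first the type $(\beta,\delta)$ and then the type $(\sigma,\nu)$.
\begin{itemize}
\item If $\delta$ and $\nu$ are regular, apply Claim \ref{cl:regular} with $\rho=\mu^{+3}$ and $D=\{\Theta\}$, and then again with $\rho=\mu^+$. Put $\rho_2=\mu^{+3}$, $\rho_1=\mu^+$ and $V^*=V$.
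\item If $\delta$ is regular and $\nu$ is singular, then $\gamma<\nu$. Apply Claim \ref{cl:regular} with $\rho=\mu^{+3}$, and then Claim \ref{cl:singular}. Put $\rho_2=j(\mu^{+3})$, $\rho_1=j(\gamma)$ and $V^*=j(V)$.
\item If $\delta$ is singular, then $\gamma<\delta\le\nu$. Apply Claim \ref{cl:singular} twice. Put $\rho_2=j(j(\gamma))$, $\rho_1=j(\gamma)$ and $V^*=j(j(V))$.
\end{itemize}
In each case $\mu<\rho_1<\rho_2<\Theta$, and $\Theta$ is regular in $V^*$. We have a model $Y\prec H_\chi^{V^*}$ which is closed under ${<}\sigma$-sequences, contains $\RR$, includes $\mu^++1$, and has type $(\sigma,\nu)$ at $\rho_1$ and type $(\beta,\delta)$ at $\rho_2$.

Let $W^*=V^*[R]$. This is a prepared model in which $\Theta^{\rho_2}=\Theta$, and it is closed under $\mu^+$-sequences in $W$. Since $|\RR|\le\mu^+$, we have $Y[R]\prec H_\chi^{W^*}$, the models $Y[R]$ and $Y$ have the same ordinals, and $D_{\rho_k}(Y)$ is cofinal in $D_{\rho_k}(Y[R])$ for $k=1,2$. By the covering statement in Theorem \ref{th:base}(i), $Y[R]$ has both types in $W$.

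The same covering statement and the cardinal arithmetic of $W$ give $\mu^{<\tau}=\mu$ in $W$. It also shows that any fewer than $\tau$ elements of $Y[R]$ lie in some $z\in Y[R]$ of size less than $\tau$. For $\xi<\tau$ the set ${}^\xi z$ belongs to $Y[R]$ and has size at most $\mu$, so it is a subset of $Y[R]$. Hence $Y[R]$ is closed under ${<}\tau$-sequences in $W$.

Let $X$ be a $(\mu,\tau)$-shrinking of $Y[R]$ in $W$, closed under ${<}\tau$-sequences. By the closure of $W^*$, the model $X$ belongs to $W^*$ and satisfies there the assumptions of Theorem \ref{th:invariants}. Let $\QQ=\PP^{W^*}\cap X$, and let $H$ be $\QQ$-generic over $W$. Then (\ref{eq:pattern}) holds in $W^*[H]$. As $|\QQ|=\mu$, the models $W[H]$ and $W^*[H]$ have the same $H_{\mu^+}$. So (\ref{eq:pattern}) holds in $W[H]$.

Finally, $\QQ$ is a $\kappa$-directed closed stem forcing in $W$. Laver indestructibility and the $\kappa^+$-cc give (i), and Theorem \ref{th:base}(ii) gives (iii) and (iv).
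\end{proof}

\begin{remark}
The patterns of \cite[Theorems 4.1 and 4.2]{HS} are the cases $\sigma=\beta=\delta=\nu=\kappa^*$ with $\tau=\kappa^*$ and $\tau=\kappa^+$, respectively. By Fact \ref{f:zfc}(iii), the assumption $\cf(\mu)\ge\tau$ cannot be weakened to $\cf(\mu)>\kappa$. It has to be understood in \cite[Theorem 4.1]{HS} as well.
\end{remark}

\begin{remark}
The range in Theorem \ref{th:main} is optimal in two respects. First, a measurable $\kappa$ satisfies $\ci p\le\ci s$, as one sees by choosing the measure one side of each member of a splitting family. So by Fact \ref{f:zfc},
\[\kappa^+\le\ci p\le\ci s\le\ci b\le\ci d\le\ci u\le2^\kappa.\]
The theorem realizes every assignment of regular values to this chain with $2^\kappa>\kappa^+$, and the tree property requires the last inequality. Second, if $\lambda$ is supercompact, take $\sigma=\tau$ and $\nu=\delta$. We obtain all values of $\ci t$, $\ci b$, $\ci d$ and $2^\kappa>\kappa^+$ which Fact \ref{f:zfc} permits, singular or not, with $\ci u$ as small as $\ZFC$ allows.
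\end{remark}

\section{Further results and open questions}\label{sec:open}

The principle $\DSS(\kappa^{++})$ implies $\neg\AP(\kappa^{++})$ by \cite{Kru}, and \cite[Question 3]{HS} asks whether it can hold in models such as ours. It is in fact refutable at an inaccessible $\kappa$. The proof counts elementary submodels, in the manner of Baumgartner's work on the size of clubs \cite{Bau}.

\begin{theorem}\label{th:dss}
If $\kappa$ is an infinite cardinal with $\kappa^{\aleph_1}\le\kappa^+$, then $\DSS(\kappa^{++})$ fails. In particular, it fails for every inaccessible $\kappa$.
\end{theorem}

\begin{proof}
Fix a well-order $<^*$ of $H_{\kappa^{++}}$. Let $\mathcal C$ consist of the sets $N\cap\kappa^{++}$, where $N\prec(H_{\kappa^{++}},\in,<^*)$, $\kappa\sub N$ and $|N|=\kappa$. We claim that for all $\gamma<\kappa^{++}$ and $\eta<\kappa^+$, at most $\kappa^+$ sets $x\in\mathcal C$ satisfy $\sup x=\gamma$ and $x\cap\kappa^+=\eta$.

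For $\xi>0$ let $f_\xi:\kappa^+\to\xi$ be the $<^*$-least surjection. If $x$ is as above and $0<\xi\in x$, then $x\cap\xi=f_\xi[\eta]$. So $x$ is determined by any of its cofinal subsets. If $\cf(\gamma)\le\omega_1$, this leaves at most $(\kappa^+)^{\aleph_1}=\kappa^+$ possibilities.

Suppose $\cf(\gamma)>\omega_1$. Let $\zeta<\gamma$ be a limit point of $x=N\cap\kappa^{++}$ which is not in $x$, and let $\xi=\min(x\setminus\zeta)$. As $N\cap\xi\sub\zeta<\xi$ and $\kappa\sub N$, we have $\cf(\xi)=\kappa^+$. An increasing cofinal map from $\kappa^+$ to $\xi$ in $N$ shows that $\cf(\zeta)=\cf(\eta)$. Choose $\theta\in\{\omega,\omega_1\}$ different from $\cf(\eta)$. Then each such $x$ contains all its limit points of cofinality $\theta$ below $\gamma$. So any two such sets have a common cofinal subset, and they are equal. This proves the claim.

Now let $\seq{s_\alpha}{\alpha\in S}$ be a disjoint stationary sequence. For club many $\alpha$, the set $\mathcal C$ contains a club of $\mathcal P_{\kappa^+}(\alpha)$. For those in $S$, pick $x_\alpha\in s_\alpha\cap\mathcal C$. The $x_\alpha$ are distinct, and $\sup x_\alpha<\alpha$ because $\cf(\alpha)=\kappa^+$. By Fodor's lemma, $\kappa^{++}$ of them have the same supremum and the same intersection with $\kappa^+$. This contradicts the claim.
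\end{proof}

We close with two points which Theorem \ref{th:main} does not settle.

\medskip

\textbf{Question 1.} Can the singular values of $\ci d$ and $\ci u$ be obtained when $\lambda$ is only weakly compact? Supercompactness enters through Claim \ref{cl:singular}, and we do not know how to get a submodel of singular type without such an embedding.

\medskip

\textbf{Question 2.} We do not claim that the restriction $\cf(\nu)\ge\sigma$ is necessary. Is $\cf(\ci u)<\ci s$ consistent for a supercompact $\kappa$, with or without compactness at $\kappa^{++}$?

\begin{thebibliography}{99}

\bibitem{Abr} U.~Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983).

\bibitem{BF} \"O.~F.~Ba\u g and V.~Fischer, \emph{Non-linear iterations and higher splitting}, arXiv:2005.11105.

\bibitem{Bau} J.~E.~Baumgartner, \emph{On the size of closed unbounded sets}, Ann. Pure Appl. Logic 54 (1991).

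\bibitem{BG} T.~Benhamou and G.~Goldberg, \emph{Measures that violate the generalized continuum hypothesis}, arXiv:2503.20094.

\bibitem{BNG} O.~Ben-Neria and S.~Garti, \emph{On configurations concerning cardinal characteristics at regular cardinals}, J. Symb. Log. 85 (2020).

\bibitem{BBFM} J.~Brendle, A.~Brooke-Taylor, S.-D.~Friedman and D.~C.~Montoya, \emph{Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018).

\bibitem{BFFM} A.~Brooke-Taylor, V.~Fischer, S.-D.~Friedman and D.~C.~Montoya, \emph{Cardinal characteristics at $\kappa$ in a small $\mathfrak u(\kappa)$ model}, Ann. Pure Appl. Logic 168 (2017).

\bibitem{CF} J.~Cummings and M.~Foreman, \emph{The tree property}, Adv. Math. 133 (1998).

\bibitem{CS} J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic 75 (1995).

\bibitem{DS} M.~D\v zamonja and S.~Shelah, \emph{Universal graphs at the successor of a singular cardinal}, J. Symb. Log. 68 (2003).

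\bibitem{EK} R.~Engelking and M.~Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. 57 (1965).

\bibitem{GLS} T.~Gilton, M.~Levine and \v S.~Stejskalov\'a, \emph{Trees and stationary reflection at double successors of regular cardinals}, arXiv:2103.15728.

\bibitem{GS} T.~Gilton and \v S.~Stejskalov\'a, \emph{Club stationary reflection and other combinatorial principles at $\aleph_{\omega+2}$}, arXiv:2212.01198.

\bibitem{GK} M.~Gitik and J.~Krueger, \emph{Approachability at the second successor of a singular cardinal}, J. Symb. Log. 74 (2009).

\bibitem{GKMS} M.~Goldstern, J.~Kellner, D.~A.~Mej\'ia and S.~Shelah, \emph{Cicho\'n's maximum without large cardinals}, J. Eur. Math. Soc. 24 (2022).

\bibitem{GKMS2} M.~Goldstern, J.~Kellner, D.~A.~Mej\'ia and S.~Shelah, \emph{Preservation of splitting families and cardinal characteristics of the continuum}, Israel J. Math. 246 (2021).

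\bibitem{GKS} M.~Goldstern, J.~Kellner and S.~Shelah, \emph{Cicho\'n's maximum}, Ann. of Math. 190 (2019).

\bibitem{Ham} J.~D.~Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003).

\bibitem{Hau} K.~Hauser, \emph{Indescribable cardinals and elementary embeddings}, J. Symb. Log. 56 (1991).

\bibitem{HLS} R.~Honzik, C.~Lambie-Hanson and \v S.~Stejskalov\'a, \emph{Indestructibility of some compactness principles over models of PFA}, Ann. Pure Appl. Logic 175 (2024).

\bibitem{HS} R.~Honzik and \v S.~Stejskalov\'a, \emph{Generalized cardinal invariants for an inaccessible $\kappa$ with compactness at $\kappa^{++}$}, arXiv:2308.13478, version of April 2025.

\bibitem{Kru} J.~Krueger, \emph{Some applications of mixed support iterations}, Ann. Pure Appl. Logic 158 (2009).

\bibitem{Lav} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

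\bibitem{Mag} M.~Magidor, \emph{Reflecting stationary sets}, J. Symb. Log. 47 (1982).

\bibitem{RS1} D.~Raghavan and S.~Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. 237 (2017).

\bibitem{RS2} D.~Raghavan and S.~Shelah, \emph{Two results on cardinal invariants at uncountable cardinals}, Proceedings of the 14th and 15th Asian Logic Conferences, World Scientific, 2019.

\bibitem{SS} S.~Shelah and Z.~Spasojevi\'c, \emph{Cardinal invariants $\mathfrak b_\kappa$ and $\mathfrak t_\kappa$}, Publ. Inst. Math. (Beograd) 72 (2002).

\bibitem{Ung} S.~Unger, \emph{Fragility and indestructibility II}, Ann. Pure Appl. Logic 166 (2015).

\end{thebibliography}

\end{document}
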